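\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\La}{\Lambda}
\newcommand{\ra}{\rightarrow}

\title[Canonical embeddings in codimension two]{Canonical embeddings in codimension two and an exceptional family in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Canonical models, double point formula, rational double points, complete intersections, rank two bundles, positive characteristic}
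\subjclass[2020]{14J29, 14M07, 14M10, 14J60, 14G17}

\begin{document}

\begin{abstract}
We classify, in every characteristic, the canonical models of surfaces which are canonically embedded in $\PP^4$. They are complete intersections, except for one irreducible $50$-dimensional family of surfaces of degree $12$. This family exists exactly in characteristic $2$, and its general member is smooth. This solves a problem of Catanese and Oguiso.

In characteristic $0$ we show that a canonical model of any dimension which is canonically embedded in codimension two is a complete intersection. In large dimension the same holds for all normal Gorenstein varieties, in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non hyperelliptic curve of genus $4$ is embedded by its canonical system in $\PP^3$, and Riemann--Roch shows that the image is the intersection of a quadric and a cubic. More generally, a complete intersection $X\subset\PP^{n+2}$ of type $(a,n+4-a)$ has $\omega_X\cong\hol_X(1)$. It is natural to ask whether there are other canonical embeddings in codimension two.

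For a surface of degree $d$ the first obstruction is Severi's double point formula, which here reads
\begin{equation}\label{dpf}
12\chi(\hol_X)=d(17-d).
\end{equation}
Smooth complex canonical surfaces in $\PP^4$ are indeed complete intersections, by Ballico and Chiantini \cite{BC83} and Catanese \cite{Ca97}. Catanese and Oguiso extended the double point formula to surfaces with rational double points, and obtained the following result.

\begin{theorem}[\cite{CO19}]\label{CO}
Let $X$ be the canonical model of a surface of general type with $p_g=5$, embedded in $\PP^4$ by the canonical system. Assume that the characteristic is $0$, or that it is odd and $h^1(\hol_X)=0$. Then $X$ is a complete intersection of type $(2,4)$ or $(3,3)$.
\end{theorem}

They asked in \cite[Section 5]{CO19} whether there are exceptions in the remaining cases, and in their introduction they raised the embedding problem in higher dimension. We take up both questions, over an algebraically closed field $k$ of characteristic $p\geq0$. The first one has a complete answer.

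\begin{theorem}\label{A}
Let $X\subset\PP^4$ be a surface with at most rational double points and with $\omega_X\cong\hol_X(1)$. Call $X$ {\bf exceptional} if it is not a complete intersection.
\begin{enumerate}
\item Exceptional surfaces exist if and only if $p=2$.
\item An exceptional surface has $K_X^2=12$, $p_g=5$ and $h^1(\hol_X)=1$.
\item For $p=2$ the exceptional surfaces form an irreducible family of dimension $50$, whose general member is smooth.
\end{enumerate}
\end{theorem}

The classification is explicit: exceptional surfaces are zero schemes of sections of $F(3)$, where $F$ is one of the rank two bundles given by the matrices \eqref{normal} below.

These bundles have $c_1=0$ and $c_2=3$. Over $\CC$ there is no stable rank two bundle on $\PP^4$ with these Chern classes, by Barth and Elencwajg \cite{BE78}. In characteristic $2$ these Chern classes are known to occur, by restricting Tango's bundle on $\PP^5$ \cite{Ta76}. Its description in \cite{DMS92} and \cite{Fa01} suggested the formulae of Sections 4 and 5. The existence of a bundle does not settle the question, since a general section of a globally generated bundle can have a nowhere smooth zero scheme when $p>0$.

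In higher dimension we prove the following.

\begin{theorem}\label{B}
Let $X\subset\PP^{n+2}$ be a normal Gorenstein variety of dimension $n\geq3$ with $\omega_X\cong\hol_X(1)$. Then $X$ is a complete intersection in each of the following cases:
\begin{enumerate}
\item[(a)] $H^i(\hol_X(m))=0$ for $i$ odd and $2\leq m\leq n$;
\item[(b)] $X$ is smooth and $n\geq4$;
\item[(c)] $n\geq n_0$, where $n_0$ is an absolute constant, independent of $k$.
\end{enumerate}
\end{theorem}

If $p=0$ and $X$ is log canonical, then (a) holds by Kodaira vanishing \cite{Fu11}. Canonical singularities in characteristic $0$ are Cohen--Macaulay, so Theorem \ref{CO} extends to all dimensions:

\begin{corollary}\label{C}
Let $p=0$ and let $X$ be the canonical model of a variety of general type of dimension $n\geq2$, with $p_g=n+3$. If $\omega_X$ is a very ample line bundle, then $X\subset\PP^{n+2}$ is a complete intersection.
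\end{corollary}

We claim no novelty here for smooth complex varieties. For these and $n\geq4$ much more was proved by Holme and Schneider \cite{HS85}. Our proof of (b) follows their method, which combines positivity of Segre classes with Ran's count of secant lines \cite{Ra83}. The new points in Theorem \ref{B} are (a) and (c), which allow singularities. For $p>0$ and $3\leq n<n_0$ our answer is not complete; see Remark \ref{left}.

Section 2 recalls the rank two bundle attached to $X$. In Section 3 we show that exceptional surfaces can only occur for $p=2$. They are constructed in Section 4 and classified in Section 5. Section 6 contains the proof of Theorem \ref{B}.

\section{The double point formula and rank two bundles}

Let $X\subset\PP^N$, with $N=n+2\geq4$, be an integral Gorenstein variety of dimension $n$ and degree $d$ such that $\omega_X\cong\hol_X(1)$. Being Gorenstein of codimension two, $X$ is a local complete intersection. Serre's construction gives a rank two bundle $E$ and an exact sequence
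\begin{equation}\label{serre}
0\ra\hol\ra E\ra\sI_X(N+2)\ra0,\qquad c_1(E)=N+2,\quad c_2(E)=d.
\end{equation}
The bundle and its section are determined by $X$ up to isomorphism, and $X$ is a complete intersection if and only if $E$ splits. By Horrocks' criterion, $E$ splits as soon as its restriction to some plane does. See \cite{OSS80} for these facts, whose proofs do not depend on the characteristic.

Let $t_1,t_2\in\CC$ be the roots of
$$P(t):=c_2(E(-t))=t^2-(N+2)t+d .$$
On a linear subspace $\PP^r\subset\PP^N$, Riemann--Roch gives
\begin{equation}\label{RR}
\chi(E(m)|_{\PP^r})=\binom{m+t_1+r}{r}+\binom{m+t_2+r}{r}.
\end{equation}

If $X$ is a surface we set $F:=E(-3)$, so that $c_1(F)=0$ and $c:=c_2(F)=d-9$. Then \eqref{serre} and \eqref{RR} yield
\begin{equation}\label{chi}
\chi(\hol_X)=6-\chi(F(-3))=6-\frac{c(c+1)}{12},
\end{equation}
which is the double point formula \eqref{dpf}. Moreover
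\begin{equation}\label{dict}
\begin{gathered}
H^1(F(j))=H^1(\sI_X(j+3)),\qquad H^2(F(j))=H^1(\hol_X(j+3)),\\
H^i(F(j))^\vee\cong H^{4-i}(F(-5-j)).
\end{gathered}
\end{equation}

We shall use two results on a minimal smooth surface $S$ of general type. Both are classical for $p=0$.

\begin{enumerate}
\item[(I)] (Gu--Sun--Zhou \cite{GSZ23}) One has $K_S^2\leq32\chi(\hol_S)$. In particular $\chi(\hol_S)>0$.
\item[(II)] (Ekedahl \cite[II, Theorem 1.7]{Ek88}) One has $H^1(S,-mK_S)=0$ for all $m\geq1$, except possibly when $p=2$, $m=1$ and $\chi(\hol_S)=1$.
\end{enumerate}

If $X$ has only rational double points, they apply to its minimal resolution $S$, and $H^i(\hol_X(m))=H^i(S,mK_S)$.

\section{Surfaces with rational double points}

In this section $X\subset\PP^4=\PP(V)$ is an exceptional surface, where $\PP(V)$ is the space of lines in $V$. We prove the following result, which contains part (2) of Theorem \ref{A} and half of part (1).

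\begin{theorem}\label{table}
One has $p=2$, $d=12$, $p_g=5$ and $h^1(\hol_X)=1$. For $-4\leq j\leq0$ the only nonzero numbers $h^i(F(j))$ are
$$h^3(F(-4))=h^1(F(-1))=2,\quad h^2(F(-3))=h^2(F(-2))=1,\quad h^1(F)=6 .$$
The multiplication map $H^2(F(-3))\otimes V^\vee\ra H^2(F(-2))$ is nonzero.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{P3}
Let $G$ be a non split rank two bundle on $\PP^3$ with $c_1(G)=0$ and $H^1(G(j))=0$ for $j\leq-3$. Then $H^0(G(-1))=0$ and $c_2(G)>0$. If $H^0(G)\neq0$, then $H^1(G(-2))\neq0$ and $G$ is trivial on a general line.
\end{lemma}

\begin{proof}
By duality $H^2(G)=0$. So if $H^0(G)=0$, then $2-2c_2(G)=\chi(G)\leq0$ and we are done.

Otherwise let $r\geq0$ be maximal with $H^0(G(-r))\neq0$. A nonzero section of $G(-r)$ vanishes on a curve $Z$, which is nonempty since $G$ does not split. We have
$$0\ra\hol(r)\ra G\ra\sI_Z(-r)\ra0,\qquad \omega_Z\cong\hol_Z(-2r-4).$$
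Let $Z_0\subset Z$ be an integral curve. The sheaf $\omega_{Z_0}(2)\subset\omega_Z(2)$ has Euler characteristic $p_a(Z_0)-1+2\deg Z_0>0$. Hence
$$H^1(G(-r-2))=H^1(\sI_Z(-2r-2))=H^0(\omega_Z(2))\neq0 .$$
This forces $r=0$. Then $c_2(G)=\deg Z>0$, and $G$ is trivial on every line disjoint from $Z$.
\end{proof}

\begin{lemma}\label{cubics}
Let $Z\subset\PP^r$ be an integral variety lying on no quadric. Assume that a nonzero element of $H^1(\sI_Z(1))$ is annihilated by a space $L$ of linear forms of dimension $2$, respectively $3$. Then $h^0(\sI_Z(3))\geq1$, respectively $h^0(\sI_Z(3))\geq3$.
\end{lemma}

\begin{proof}
Represent the element by $\zeta\in H^0(\hol_Z(1))$. For $l\in L$ there is a unique quadratic form $q_l$ restricting to $l\zeta$. Consider the map
$$\La^2L\ra H^0(\sI_Z(3)),\qquad l\wedge l'\mapsto lq_{l'}-l'q_l .$$
Every element of $\La^2L$ is decomposable. If $l\wedge l'\neq0$ were in the kernel, then $l$ would divide $q_l$, and $\zeta$ would be a linear form. So the map is injective.
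\end{proof}

\begin{proof}[Proof of Theorem \ref{table}]
Let $H$ be a general hyperplane. The curve $C=X\cap H$ is integral, so $H^1(F_H(j))=H^1(\sI_C(j+3))=0$ for $j\leq-3$. Thus Lemma \ref{P3} applies to $F_H$. In particular $c>0$ and $H^0(F(-1))=0$, and neither $C$ nor $X$ lies on a quadric.

\smallskip
Step I) {\it The numerical invariants.} By \eqref{chi} and (I), the number $c(c+1)$ is a multiple of $12$ smaller than $72$. Hence $c=3$, $d=12$ and $\chi(\hol_X)=5$. Formula \eqref{RR} now gives
$$\chi(F(-2))=1,\qquad\chi(F(-1))=-2,\qquad\chi(F)=-6,\qquad\chi(F(3))=26 .$$
By \eqref{dict} we have $H^1(F(j))=0$ for $j\leq-3$, $H^3(F(j))=0$ for $j\geq-2$, and $H^4(F(j))=0$ for $j\geq-4$. By (II), $H^2(F(j))=0$ for $j\neq-3,-2$. Therefore $h^1(F(-1))=2$.

A nonzero element of $H^1(F(-2))=H^1(\sI_X(1))$ would then be annihilated by three independent linear forms. By Lemma \ref{cubics}, $X$ would lie on two distinct irreducible cubics, which is impossible in degree $12$. So $H^1(F(-2))=0$. It follows that $p_g=5$ and
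$$h^1(\hol_X)=h^2(F(-3))=h^2(F(-2))=1 .$$
The multiplication map of the statement is thus given by a vector $x\in V$.

\smallskip
Step II) {\it The vector $x$ is nonzero.} Assume that $x=0$. Then the connecting map $H^1(F_H(-2))\ra H^2(F(-3))$ is an isomorphism. Let $\zeta$ generate $H^1(F_H(-2))$. For each linear form $l$ on $H$, the class $l\zeta$ maps to zero in $H^2(F(-2))$, so it comes from the two dimensional space $H^1(F(-1))$. Hence two independent linear forms annihilate $\zeta$. By Lemma \ref{cubics}, $H^0(F_H)=H^0(\sI_C(3))\neq0$. By Lemma \ref{P3}, $F$ is trivial on some line $\ell$.

The Koszul resolution of $\ell$ gives a spectral sequence
$$E_1^{-j,i}=H^i(F(-1-j))\otimes\La^jk^3\ \Longrightarrow\ H^{i-j}(F_\ell(-1)).$$
The term $E_1^{-2,2}$ has dimension $3$. No nonzero differential arrives at it, because $E_1^{-3,2}=H^2(F(-4))=0$. The differential $d_1$ vanishes on it, because $x=0$. The target of $d_2$ is a quotient of $H^1(F(-1))$, so it has dimension at most $2$, and the later differentials have zero target. Hence $H^0(F_\ell(-1))\neq0$, a contradiction.

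Since $x\neq0$ and $H$ is general, we get $H^1(F_H(-2))=0$. Then $H^0(F_H)=0$ by Lemma \ref{P3}. So $H^0(F)=0$ and $h^1(F)=6$.

\smallskip
Step III) {\it The characteristic is $2$.} We use the skew symmetry which also underlies the Atiyah--Rees invariant \cite{AR76}. Let $\eta$ generate $H^2(F(-3))$, and form cup products through the alternating pairing $F\otimes F\ra\hol$. Since $\eta$ has even degree, $\eta\cup\eta=-\eta\cup\eta$ in $H^4(\hol(-6))$. On the other hand, if $l(x)\neq0$, then $l(\eta\cup\eta)=\eta\cup l\eta\neq0$ by Serre duality. Hence $p=2$.
\end{proof}

\section{Smooth exceptional surfaces in characteristic two}

In this section and in the next one $p=2$.

\begin{theorem}\label{exist}
There is a smooth surface $X\subset\PP^4$ of degree $12$ with $\omega_X\cong\hol_X(1)$.
\end{theorem}

Such a surface is exceptional, because the complete intersections have degree $5$, $8$ or $9$. We obtain its bundle from a quadruple plane. For earlier work on multiple planes see \cite{Man92}, and for other rank two bundles on $\PP^4$ in positive characteristic see \cite{Ku97}.

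Take coordinates $z,a_1,a_2,b_1,b_2$, let $\Pi=\{b_1=b_2=0\}$, and set
$$q=a_1b_1+a_2b_2,\qquad g=z^2+a_1a_2,$$
$$\phi_1=a_1^2q+gb_2^2,\qquad\phi_2=a_2^2q+gb_1^2 .$$
Since $p=2$, we have
\begin{equation}\label{id1}
a_2^2\phi_1+a_1^2\phi_2=gq^2,\qquad a_1^4q^2=\phi_1^2+g^2b_2^4 .
\end{equation}
Using also the symmetry exchanging the indices $1$ and $2$, we deduce
\begin{equation}\label{id2}
a_1^6\phi_2\equiv g^3b_2^4 \pmod{\phi_1},\qquad a_2^6\phi_1\equiv g^3b_1^4\pmod{\phi_2}.
\end{equation}
The open sets $U_0=\{g\neq0\}$, $U_1=\{a_1\neq0\}$ and $U_2=\{a_2\neq0\}$ cover $\Pi$.

\begin{lemma}\label{Y}
The ideals $(\phi_1,\phi_2)$ on $U_0$, $(\phi_1,b_2^4)$ on $U_1$ and $(\phi_2,b_1^4)$ on $U_2$ define a local complete intersection $Y$ of degree $4$, supported on $\Pi$, with $\det\sN_Y\cong\hol_Y(2)$. The quartics
$$\phi_1,\ \ \phi_2,\ \ b_1^4,\ \ b_2^4,\ \ q^2,\ \ b_1^2q,\ \ b_2^2q,\ \ b_1^3b_2,\ \ b_1b_2^3$$
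vanish on $Y$, and the first four generate $\sI_Y(4)$.
\end{lemma}

\begin{proof}
Each of the three ideals defines a complete intersection supported on $\Pi\cap U_i$; for $U_0$ this follows from \eqref{id1}. Its only associated point is therefore the generic point of $\Pi$. There the three ideals agree by \eqref{id2}, so they glue.

On $U_1$ set $a_1=1$. Then $z,a_2,b_2,\phi_1$ are local coordinates along $\Pi$, so $\deg Y=4$. Modulo $\phi_1$ we have $q\equiv gb_2^2$ and $b_1\equiv a_2b_2+gb_2^2$. Hence the listed quartics vanish on $Y$. The first four generate $\sI_Y(4)$ along $\Pi$ by construction, and $b_1^4,b_2^4$ generate it elsewhere.

Finally, by \eqref{id2}, the local generators
$$\frac{\phi_1\wedge\phi_2}{g^3},\qquad\frac{\phi_1\wedge b_2^4}{a_1^6},\qquad\frac{\phi_2\wedge b_1^4}{a_2^6}$$
of $\La^2(\sI_Y/\sI_Y^2)(2)$ agree at the generic point. So they glue to a trivialization.
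\end{proof}

By Serre's construction, $Y$ is the zero scheme of a section $s_0$ of a bundle $F(1)$, where $c_1(F)=0$ and $c_2(F)=3$. We have an exact sequence
$$0\ra\hol(2)\xrightarrow{\ s_0\ }F(3)\ra\sI_Y(4)\ra0 .$$
Every quartic containing $Y$ lifts to a section of $F(3)$, so $F(3)$ is globally generated. Its Chern classes are $6$ and $12$.

\begin{proof}[Proof of Theorem \ref{exist}]
It suffices to show that a general section of $F(3)$ is transversal to the zero section. Its zero scheme is then smooth of degree $12$ with canonical bundle $\hol(1)$, and it is irreducible because any two surfaces in $\PP^4$ meet.

For $O\in\PP^4$, the sections $s$ with $s(O)=0$ form a subspace of codimension $2$. Let $\kappa(O)$ be the codimension, inside this subspace, of the locus where $ds(O)$ has rank at most $1$. It is enough to stratify $\PP^4$ so that $2+\kappa$ exceeds the dimension on each stratum.

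\smallskip
Step I) {\it Points outside $\Pi$.} By symmetry we may work in the chart $b_2=1$, with coordinates $z,a_1,b_1,q$. Use $s_0$ and a lift of $b_2^4$ as a frame. A section is then a pair $(h,f)$, where $f$ is a quartic containing $Y$. The $1$-jet of $h$ at $O$ can be changed arbitrarily by adding elements of $H^0(\hol(2))s_0$.

So the differentials of the sections vanishing at $O$ fill up $T_O^\vee\oplus D$, where $D\subset T_O^\vee$ is spanned by the differentials of the quartics containing $Y$. The linearly dependent pairs have codimension $\min(3,\dim D)$ in $T_O^\vee\oplus D$. The quartics $b_1b_2^3$, $b_2^2q$ and $\phi_1$ have differentials
$$db_1,\qquad dq,\qquad d\phi_1\equiv q\,da_1\pmod{db_1,\,dq}.$$
Hence $\kappa\geq3$ outside the quadric $\{q=0\}$, and $\kappa\geq2$ on $\{q=0\}\setminus\Pi$, as required.

\smallskip
Step II) {\it Points of $\Pi$.} There is nothing to prove on the line $\Pi\setminus U_1$. For $O\in\Pi\cap U_1$ we need $\kappa(O)\geq1$, that is, one section vanishing transversally at $O$.

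Set $a_1=1$. In a suitable frame near $O$, the section $s_0$ is a unit times $(\phi_1,b_2^4)$, and the map to $\sI_Y$ is $(s_1,s_2)\mapsto s_1b_2^4+s_2\phi_1$. We have
$$q^2=g^2b_2^4+\phi_1^2,\qquad b_1b_2^3=(a_2+gb_2)b_2^4+b_2^3\phi_1 .$$
So a lift of the quartic $q^2+b_1b_2^3+(g(O)^2+a_2(O))b_2^4$ has the form
$$s=\big((g+g(O))^2+a_2+a_2(O)+gb_2,\ \ \phi_1+b_2^3\big)+h\,(\phi_1,b_2^4)$$
for some regular function $h$. It vanishes at $O$, and
$$ds(O)=\big(da_2+g(O)\,db_2+h(O)\,d\phi_1,\ \ d\phi_1\big)$$
has rank $2$.
\end{proof}

\section{Classification of the exceptional surfaces}

We write products in the exterior algebra $\La V$ by juxtaposition. This algebra is commutative, since $p=2$. Let $Q=T_{\PP^4}(-1)$, whose fibre at $[v]$ is $V/kv$. Recall that $\Omega^i(i)\cong\La^{4-i}Q\otimes\hol(-1)$ and that $\operatorname{Hom}(\La^iQ,\La^jQ)=\La^{j-i}V$ for $0\leq i,j\leq4$.

We use Beilinson's theorem in the form given in \cite[Sections 4 and 6]{EFS03}. A sheaf $F$ is the cohomology of a complex of sums of the $\Omega^i(i)$ without nonzero scalar entries, and this complex is unique up to isomorphism. Its term of degree $r$ is $\bigoplus_iH^{r+i}(F(-i))\otimes\Omega^i(i)$. The linear entries of its differentials are the multiplication maps on cohomology. For all twists of $F$, the differentials are read off from one complex of $\La V$-modules, the Tate resolution.

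By Theorem \ref{table}, if $F$ is the bundle of an exceptional surface, then $F(1)$ is the cohomology of a monad
\begin{equation}\label{monad}
Q\oplus\hol^{2}\xrightarrow{\ M\ }\La^2Q\oplus(\La^3Q)^{2}\xrightarrow{\ R\ }(\La^4Q)^{6}.
\end{equation}
Here $RM=0$, $M$ is injective on every fibre, and $R$ is surjective.

Given a basis $x,e_1,e_2,f_1,f_2$ of $V$, we put
$$W=\langle e_1,e_2,f_1,f_2\rangle,\quad W_0=\langle e_1,e_2\rangle,\quad\omega=e_1f_1+e_2f_2,\quad\sigma=e_1e_2,$$
and we identify $\La^4W$ with $k$ through $e_1e_2f_1f_2$.

\begin{theorem}\label{class}
For the bundle of an exceptional surface one can take, in a suitable basis of $V$,
\begin{equation}\label{normal}
M=\begin{pmatrix}x&\omega&\sigma\\ \omega&u\omega+x\alpha&u\sigma+x\beta\\ \sigma&u\sigma+x\beta&x\gamma\end{pmatrix},\qquad
\gamma=(\sigma\beta)\,\omega+(\sigma\alpha+\omega\beta)\,\sigma,
\end{equation}
with $u\in W$, $\alpha,\beta\in\La^2W$ and $\lambda:=\sigma\beta\neq0$. The rows of $R$ are a basis of the solutions in $\La^2V\oplus V^2$ of $(\theta,v_1,v_2)M=0$.

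Conversely, every such matrix defines a stable rank two bundle $F$ with $c_1=0$ and $c_2=3$. These bundles form an irreducible family of dimension $25$.
\end{theorem}

\begin{proof}
Number the rows and columns of $M$ by $0,1,2$. Isomorphisms of monads allow us to rescale row $0$, to change the basis of rows $1$ and $2$, and to add $V$-multiples of row $0$ to rows $1$ and $2$. The same holds for columns.

\smallskip
Step I) {\it Row $0$ and column $0$.} The entry $x=M_{00}$ is nonzero by Theorem \ref{table}. Choose any complement $W$ of $kx$. We can arrange that $M_{i0}$ and $M_{0i}$ lie in $\La^2W$ for $i=1,2$.

The second map in the Beilinson complex of $F(-1)$ is again given by $M$. Since $F\cong F^\vee$, this complex is also the dual of \eqref{monad}. So $M$ is equivalent to its transpose. In particular the $M_{i0}$ and the $M_{0i}$ span the same subspace, and we may assume that $M_{i0}=M_{0i}=:\omega_i$.

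As $M$ is injective at $[x]$, the forms $\omega_1,\omega_2$ have no common linear factor. Their span therefore contains a form of rank $4$, which we take as $\omega_1$. Then multiplication by $\omega_1$ is an isomorphism $W\ra\La^3W$. For $i,j\in\{1,2\}$ write
$$M_{ij}=\eta_{ij}+x\theta_{ij},\qquad\eta_{ij}\in\La^3W,\quad\theta_{ij}\in\La^2W .$$

\smallskip
Step II) {\it The equation $RM=0$.} Consider a row $(\theta'+xt,\ w_1+c_1x,\ w_2+c_2x)$ with $\theta'\in\La^2W$, $t,w_i\in W$ and $c_i\in k$. It annihilates $M$ if and only if
\begin{gather}
\theta'=c_1\omega_1+c_2\omega_2,\qquad w_1\omega_1=w_2\omega_2,\label{e0}\\
\theta'\omega_j+\textstyle\sum_iw_i\eta_{ij}=0\qquad(j=1,2),\label{e1}\\
t\omega_j+\textstyle\sum_ic_i\eta_{ij}+\sum_iw_i\theta_{ij}=0\qquad(j=1,2).\label{e2}
\end{gather}
A solution is determined by $c_1$, $c_2$ and $w:=w_2$. Since $R$ has six independent rows, every $(c_1,c_2,w)\in k^2\oplus W$ must occur.

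Take $w=0$. Surjectivity of $R$ at $[x]$ shows that $\omega_1,\omega_2$ are independent, and \eqref{e1} gives $\omega_1\omega_2=0$. Adding a multiple of $\omega_1$, we make $\omega_2$ decomposable. Then $\omega_1=\omega$ and $\omega_2=\sigma$ in a suitable basis of $W$. Now \eqref{e0} says that $w_1=Aw$, where
$$(Aw)\omega=w\sigma,\qquad Ae_1=Ae_2=0,\quad Af_1=e_2,\quad Af_2=e_1 .$$

Equation \eqref{e2} for $w=0$ says that $\eta_{ij}=u_i\omega_j$ for some $u_1,u_2\in W$. Equation \eqref{e1} for $c_1=c_2=0$ then says that $u_2=Au_1$. Putting $u=u_1$, we get
$$\eta_{11}=u\omega,\qquad\eta_{12}=\eta_{21}=u\sigma,\qquad\eta_{22}=0 .$$

There remains \eqref{e2} for $c_1=c_2=0$. The case $j=1$ defines $t=t(w)$. Since $w't\sigma=(Aw')t\omega$, the case $j=2$ is then equivalent to
\begin{equation}\label{e3}
ww'\theta_{22}=(Aw)(Aw')\theta_{11}+w(Aw')\theta_{21}+(Aw)w'\theta_{12}\quad\text{for all }w,w'\in W.
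\end{equation}
Setting $w'=w$ gives $w(Aw)(\theta_{12}+\theta_{21})=0$. The forms $w(Aw)$ span $\langle e_2f_1,e_1f_2,\omega,\sigma\rangle$, whose annihilator in $\La^2W$ is $\langle\omega,\sigma\rangle$. So, adding multiples of $x$ times row $0$ to the other rows, we can achieve $\theta_{12}=\theta_{21}=:\beta$. With $\alpha:=\theta_{11}$, evaluation on the basis shows that \eqref{e3} means $\theta_{22}=\gamma$.

Thus $M$ has the form \eqref{normal}. The same computation shows that every matrix of this form has a six dimensional space of solutions.

\smallskip
Step III) {\it $R$ is surjective if and only if $\lambda\neq0$.} Surjectivity fails at $[v]$ exactly when some nonzero solution vanishes modulo $v$. This cannot happen for a solution with $w=0$. If $w\neq0$, it forces $[v]=[w+c_2x]$ and $Aw\in kw$, hence $w\in W_0$ and $c_1=0$. The remaining condition is the vanishing of
$$\theta v=x\big(c_2^2\,\sigma+c_2\,(Au)w+t(w)w\big).$$
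Here $(Au)w\in k\sigma$. From $t(w)\omega=w\beta$ we get $t(e_1)\equiv\lambda f_2$ and $t(e_2)\equiv\lambda f_1$ modulo $W_0$. If $\lambda\neq0$, then $t(w)w\notin k\sigma$, so $\theta v\neq0$. If $\lambda=0$, then $\theta v=0$ is a quadratic equation in $c_2$, which has a root.

\smallskip
Step IV) {\it If $\lambda\neq0$, then $M$ is injective on every fibre.} Let $(\nu,c_1,c_2)$ be in the kernel at $[v]$. Rows $0$ and $1$ give
$$v(x\nu+c_1\omega+c_2\sigma)=0,\qquad v(\omega\nu+c_1M_{11}+c_2M_{12})=0 .$$
If $v=x$, the first equation gives $c_1=c_2=0$, and the second gives $\nu\in kv$.

Let now $v=w+\mu x$ with $0\neq w\in W$. The first equation modulo $x$ gives $c_1=0$, because $c_1\omega+c_2\sigma$ has rank $4$ otherwise. If $c_2=0$, it also gives $\nu\in\langle v,x\rangle$. Then $\nu\in kv$ by the second equation, since $v\omega x\neq0$. If $c_2\neq0$, the first equation gives $w\in W_0$ and $\nu\in kx\oplus W_0$. The part of the second equation which is divisible by $f_1f_2$ is then $c_2\lambda\,wxf_1f_2\neq0$, a contradiction.

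So for $\lambda\neq0$ we have a monad. Its terms determine the Chern classes of $F$ and show that $H^0(F)=0$, so $F$ is stable.

\smallskip
Step V) {\it The number of parameters.} The basis and the triple $(u,\alpha,\beta)$ vary in an irreducible variety. The point $[x]$ and the pencil $\langle\omega,\sigma\rangle\subset\La^2(V/kx)$ are invariants of $F$. They form one $GL(V)$-orbit, of dimension $4+4+3=11$: one chooses $[x]$, then $[\sigma]$, then $[\omega]\in\PP(\sigma^\perp/k\sigma)$.

Fix these invariants and a basis adapted to them. An equivalence of matrices preserving row $0$ and column $0$ can only add to $\theta_{ij}$ a form $\mu_i\omega_j+\mu'_j\omega_i$, with $\mu_i,\mu_j'\in k$. It preserves the equality $\theta_{12}=\theta_{21}$ if and only if $\mu=\mu'$. In this case it fixes $u$ and $\alpha$, and adds an arbitrary element of $\langle\omega,\sigma\rangle$ to $\beta$. This leaves $4+6+4=14$ parameters, and $11+14=25$.
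\end{proof}

\begin{lemma}\label{26}
Every bundle $F$ of Theorem \ref{class} has $h^0(F(3))=26$.
\end{lemma}

\begin{proof}
We have $\chi(F(3))=26$, and the monad gives $H^i(F(3))=0$ for $i\geq2$. We must show that $H^1(F(3))=0$.

Apply to $M$ the substitution $x\mapsto\tau^2x$, $e_i\mapsto\tau e_i$, $f_i\mapsto\tau^{-1}f_i$, and multiply on both sides by $\operatorname{diag}(\tau^{-1},\tau,\tau^{-1})$. The result has again the form \eqref{normal}, and its parameters specialize at $\tau=0$ to
$$(u,\alpha,\beta)=(0,0,\lambda f_1f_2).$$
By semicontinuity it suffices to treat this case. The rows of $R$ are then
$$(\omega,x,0),\ \ (\sigma,0,x),\ \ (\lambda xf_2,0,e_1),\ \ (\lambda xf_1,0,e_2),\ \ (0,e_2,f_1),\ \ (0,e_1,f_2).$$

Let $z,a_1,a_2,b_1,b_2$ be the basis dual to $x,e_1,e_2,f_1,f_2$. The last two columns of $R$ describe the multiplication on a basis $\xi_1,\xi_2$ of $H^1(F(-1))$. They show that $b_1\xi_1=b_2\xi_1=0$, and that the basis of $H^1(F)$ corresponding to the six rows is
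$$z\xi_1,\quad z\xi_2,\quad a_1\xi_2,\quad a_2\xi_2,\quad b_1\xi_2=a_2\xi_1,\quad b_2\xi_2=a_1\xi_1 .$$
By the monad, $H^1(F)$ generates $\bigoplus_{j\geq0}H^1(F(j))$. So $H^1(F(3))$ is spanned by the elements $m\xi_i$, with $m$ a quartic monomial in $z,a_1,a_2$.

Contracting the first column of $R$ with elements of $H^0(\Omega^2(3))=\La^3V^\vee$ gives relations in $H^1(F(1))$. The elements $z\wedge a_1\wedge a_2$, $z\wedge a_1\wedge b_2$, $z\wedge a_2\wedge b_1$ and $z\wedge a_1\wedge b_1$ give
$$z^2\xi_2=a_1^2\xi_2=a_2^2\xi_2=0,\qquad z^2\xi_1=\lambda a_1a_2\xi_2 .$$
Every $m$ is divisible by the square of a variable, so $m\xi_2=0$. If $m\neq z^4$, we can write $m=a_jm'$ with $m'$ divisible by such a square, and then $m\xi_1=b_{3-j}m'\xi_2=0$. Finally $z^4\xi_1=\lambda a_1a_2z^2\xi_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Parts (1) and (2) follow from Theorems \ref{table} and \ref{exist}.

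By Theorem \ref{class} and Lemma \ref{26}, the pairs $(F,[s])$ with $[s]\in\PP H^0(F(3))$ form an irreducible family. Its dimension is $25+25=50$, because a stable bundle has only scalar automorphisms. The exceptional surfaces correspond bijectively to those pairs for which the zero scheme of $s$ is a surface with at most rational double points. The pairs giving a smooth surface form an open subset, which is nonempty by Theorem \ref{exist}. This proves (3).
\end{proof}

\section{Canonical embeddings in higher dimension}

Let $p$ be arbitrary again, let $X$ be as in Theorem \ref{B}, and put $N=n+2\geq5$. We keep the notation of Section 2. The following lemma is Ran's count of the secant lines through a point \cite{Ra83}. We include a proof, to make clear that neither the singularities nor the characteristic matter.

\begin{lemma}\label{Ran}
For $1\leq r\leq N-1$, the integer $P(0)P(1)\cdots P(r-1)$ is divisible by $r!$. It is zero if $X$ lies on a hypersurface of degree $r-1$.
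\end{lemma}

\begin{proof}
Blow up a point $O\notin X$ to get a $\PP^1$-bundle $B\ra\PP^{N-1}$. Let $H$ and $h$ be the pull backs of the hyperplane classes of $\PP^N$ and $\PP^{N-1}$, so that $H(H-h)=0$. On the $r$-fold fibre product $B_r$ of $B$ over $\PP^{N-1}$, the diagonal $D_{ij}$ has class $H_j+(H_i-h)$.

A point of $B_r$ determines a divisor $Z$ of degree $r$ on a line through $O$. The spaces $H^0(E|_Z)$ form a bundle $\mathcal E$ of rank $2r$. It is filtered with quotients $E_j(-\sum_{i<j}D_{ij})$, where $E_j$ is the pull back of $E$ from the $j$-th factor. Since $H_i(H_i-h)=0$, induction gives
$$c_{2r}(\mathcal E)=\prod_{j=1}^rP(j-1)H_j^2,\qquad\text{so}\qquad c_{2r}(\mathcal E)\,h^{N-1-r}=\prod_{j=1}^rP(j-1).$$
The bundle $\mathcal E$ is pulled back from the relative symmetric power under a map of degree $r!$. This proves the first assertion.

The section of $E$ induces a section of $\mathcal E$, which vanishes exactly where $Z\subset X$. If $X$ lies on a hypersurface of degree $r-1$, choose $O$ outside it. Then this section has no zeros, so $c_{2r}(\mathcal E)=0$.
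\end{proof}

\begin{prop}\label{Delta}
If $X$ is not a complete intersection, then
$$\Delta:=4d-(N+2)^2>0\qquad\text{and}\qquad H^0(\sI_X(N-2))=0 .$$
\end{prop}

\begin{proof}
Assume that $\Delta\leq0$. We show that $E$ splits.

Suppose first that $E$ is slope semistable. By Maruyama's theorem \cite{Mar80}, valid in any characteristic, a semistable bundle of rank less than $r$ on $\PP^r$ stays semistable on a general hyperplane. So $E$ is semistable on a general plane. Let $G$ be this restriction, twisted so that $c_1(G)\in\{0,-1\}$. Then $c_2(G)\leq0$ and $H^2(G)=0$, so $H^0(G)\neq0$ by Riemann--Roch. Semistability forces $c_1(G)=0$, and a nonzero section has only isolated zeros. As $c_2(G)\leq0$, it has none. Hence $G$ is trivial and $E$ splits.

Suppose now that $E$ is not semistable. Then the least degree $s$ of a hypersurface containing $X$ satisfies $s<(N+2)/2$, hence $s\leq N-2$. By Lemma \ref{Ran}, $P(i)=0$ for some $i\leq s$. So $s$ lies between the roots $i$ and $N+2-i$, and $P(s)\leq0$. By minimality of $s$, a nonzero section of $E(s-N-2)$ vanishes in codimension two or nowhere, and the degree of its zero scheme is $P(N+2-s)=P(s)$. So it has no zeros, and $E$ splits.

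Thus $\Delta>0$. Then $P$ has no real root, and Lemma \ref{Ran} gives the second assertion.
\end{proof}

From now on we assume that $X$ is not a complete intersection. Write the roots of $P$ as $(N+2)/2\pm iy$, where $y=\sqrt\Delta/2$. Define the positive integer $c$ by $c=y^2$ for $N$ even and $c=y^2+1/4$ for $N$ odd.

\begin{lemma}\label{bounds}
{\rm(i)} One has $y\leq\frac{\sqrt3}{2}N$. If $X$ is smooth, then $y\leq\frac N2\tan\frac{\pi}{N-1}$.

{\rm(ii)} If $N\geq6$, then $c\geq5$.
\end{lemma}

\begin{proof}
(i) The bundle $\sN_X(-1)=E(-1)|_X$ has Chern roots $N/2\pm iy=\rho e^{\pm i\vartheta}$, with $0<\vartheta<\pi/2$. Its $j$-th Segre number, on a $j$-dimensional linear section, is
$$d\rho^j\,\frac{\sin(j+1)\vartheta}{\sin\vartheta}.$$
By the Euler sequence, $\sN_X(-1)$ is globally generated at the smooth points of $X$. If $X$ is smooth, these numbers are therefore nonnegative for all $j\leq n$, so $\vartheta\leq\pi/(N-1)$.

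In general $X$ is normal, so a general surface section meets its singular locus in a finite set. On this surface the bundle is globally generated outside a finite set, hence nef. The case $j=2$ then gives $\vartheta\leq\pi/3$.

(ii) Apply \eqref{RR} with $r=6$, choosing $m$ so that $m+t_1$ has real part $-3$ or $-7/2$. We find that $360$ divides $c(c+1)(c+4)$ if $N$ is even, and $c(c+2)(c+6)$ if $N$ is odd. Both conditions fail for $c=1,2,3,4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In each case we derive a contradiction.

\smallskip
(a) Let $2\leq m\leq N-2$. The hypothesis gives $\chi(\hol_X(m))\geq h^0(\hol_X(m))$, and Proposition \ref{Delta} gives $h^0(\hol_X(m))\geq h^0(\hol_{\PP^N}(m))$. Hence $\chi_m:=\chi(\sI_X(m))\leq0$. On the other hand, by \eqref{serre} and \eqref{RR},
$$\chi_m=\chi(E(m-N-2))=\frac{2}{N!}\operatorname{Re}z_m,\qquad z_m:=\prod_{j=0}^{N-1}\Big(m-\frac N2+j+iy\Big).$$

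If $N=5$, then $d\geq13$, and $\chi(E(-6))=(d-10)(d-12)/24$ is an integer. So $d\geq16$, and
$$\chi_2=\frac{(d-12)(d-14)}{8}>0 .$$

If $N=6$, then $5\leq c\leq27$ by Lemma \ref{bounds}, and
$$\chi_3=-\frac{c\,(c^2-85c+274)}{360}>0 .$$

If $N=7$, then $5\leq c\leq37$, and
$$\chi_3=-\frac{c\,(c^2-22c+24)}{144},\qquad\chi_4=1-\frac{7c\,(c^2-52c+252)}{720}.$$
The first number is positive for $c=5$, and the second for $6\leq c\leq37$.

Let $N\geq8$. The nonzero complex numbers $z_2,\dots,z_6$ lie in the closed left half plane. The quotient
$$\frac{z_{m+1}}{z_m}=\frac{m+N/2+iy}{m-N/2+iy}$$
has argument $-\psi_m$, where $0<\psi_m<\pi$ and
$$\cot\psi_m=\frac{m^2-N^2/4}{Ny}+\frac yN .$$
A rotation by less than $\pi$ cannot cross the whole open right half plane. Hence $\psi_2+\psi_3+\psi_4+\psi_5\leq\pi$. But $2<y\leq\sqrt3N/2$ by Lemma \ref{bounds}. For $m\leq4$ this gives $\cot\psi_m\leq\sqrt3/2$, so $\psi_m>0.857$. It also gives $\cot\psi_5\leq9/16+\sqrt3/2<3/2$, so $\psi_5>0.58$. The sum exceeds $3.15$, a contradiction.

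\smallskip
(b) The function $\frac N2\tan\frac\pi{N-1}$ decreases with $N$. So Lemma \ref{bounds}(i) gives $y^2<4.8$ for $N=6$, and $y^2\leq49/12$ for $N\geq7$. In both cases $c\leq4$, against Lemma \ref{bounds}(ii).

\smallskip
(c) By Lemma \ref{Ran}, the polynomial $P$ has a root modulo every prime $\ell<N$. Its discriminant is $-\Delta$, so the Kronecker symbol $\big(\frac{-\Delta}{\ell}\big)$ is $0$ or $1$ for all these primes. This symbol is a nonprincipal character modulo $\Delta$.

By a theorem of Norton (\cite[Theorem 1.30]{No98}, see also \cite{Po17}), the least prime at which a nonprincipal character modulo $\Delta$ takes a value other than $0$ and $1$ is $O_\varepsilon(\Delta^{1/(4\sqrt e)+\varepsilon})$. Since $\Delta\leq3N^2$ by Lemma \ref{bounds}, we get $N\leq C\sqrt N$ for an absolute constant $C$. This is false for large $N$.
\end{proof}

\begin{remark}\label{left}
Theorem \ref{B} leaves open the varieties of dimension $3\leq n<n_0$ which violate Kodaira vanishing and are either singular or threefolds. For a smooth threefold which is not a complete intersection, Lemma \ref{bounds}(i) and the proof of (a) show that $d\in\{16,18\}$ and $H^1(X,2K_X)\neq0$, so that $p>0$. We have not been able to exclude these two degrees.
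\end{remark}

\begin{problem}
Are the exceptional surfaces the only Gorenstein canonical models, in any dimension and characteristic, which are canonically embedded in codimension two without being complete intersections?
\end{problem}

\end{document}
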